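\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,bm,enumerate}
\usepackage{natbib}

\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}{Remark}

\newcommand{\pbb}{\mathbb{P}}
\newcommand{\RV}{\mathrm{RV}}
\newcommand{\bX}{\bm{X}}
\newcommand{\bx}{\bm{x}}
\newcommand{\bw}{\bm{\omega}}

\begin{document}
\title{Short proofs of the links between limit sets and representations for multivariate extremes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Nolde and Wadsworth connected several descriptions of extremal dependence to the gauge function of the limit set of a scaled sample cloud. We give short proofs of these connections. The central one, for the conditional extreme value model, follows from comparing the conditional density at two points and using that its total mass is one. The argument also gives the scale normalization up to asymptotic equivalence. Some of the original statements need qualification, as we show by counterexamples, and these are proved in corrected form.
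\end{abstract}

\section{Introduction}

When the components of a random vector need not be large together, there are several ways to describe its joint tail. \citet{LT96} measure the decay of the probability that all components exceed a common level, while \citet{WT13} and \citet{SWT20} let the levels grow at different rates. The conditional model of \citet{HT04} and \citet{HR07} instead asks how the other components should be centred and scaled when one is large.

A geometric description is given by the set onto which scaled samples converge \citep{DMR88,KR91}. \citet{N14} recovered the Ledford--Tawn coefficient from this set, and \citet{NW22}, henceforth NW, extended the link to all the representations above. Their main result is Proposition~5 (we use the numbering of the arXiv version), which reads the conditional normalizing functions off the gauge function. It underlies, for instance, the work of \citet{PW26} on graphical models. We know of no shorter proof than the original.

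For the scale function $b$, NW derive an implicit equation containing $b$, $\log b$ and a remainder $v$. They look for a regularly varying solution by inversion, and obtain uniqueness from the convergence to types theorem. We take the ratio of the conditional density at two points instead. This cancels both $\log b$ and $v$, so there is no equation to solve, no uniqueness to establish, and no regularity to impose on $v$. The only tools are Fatou's lemma and the uniform convergence theorem. The remaining links, Propositions~7--12 of NW, follow from one inequality and one geometric series.

Not every statement of NW can be proved as printed. Parts~(i) and~(ii) of their Proposition~5 are proved here in full, the latter under weaker hypotheses, with $v$ a function of $t$ alone as their notation indicates. If $v$ may depend freely on the path along which the density is expanded, part~(ii) is false. Part~(iii) is false as stated, and we give the necessary and sufficient condition for its conclusion. The formulas for $\tau_C(\delta)$ hold for all continuous gauge functions, but can fail at exceptional $\delta$ for discontinuous ones.

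Section~\ref{sec:def} fixes the assumptions and Section~\ref{sec:links} contains the proofs. Examples and counterexamples are in Section~\ref{sec:ex}, and Section~\ref{sec:disc} concludes.

\section{Background and definitions}
\label{sec:def}

Throughout, $\bX=(X_1,\ldots,X_d)$ has standard exponential margins and $D=\{1,\ldots,d\}$. Unspecified limits are taken as $t\to\infty$.

\subsection{Regular variation}

For a positive measurable function $r$, write $r\in\RV^0_\rho$ if $r(\theta u)/r(u)\to\theta^\rho$ as $u\to0^+$ for all $\theta>0$, and define $\RV^\infty_\rho$ likewise at infinity. We allow $\rho=\infty$, with $\theta^\infty=0$ for $\theta<1$ and $\theta^\infty=\infty$ for $\theta>1$. If $r\in\RV^0_\rho$ with $0<\rho\le\infty$, the uniform convergence theorem \citep[Theorem~1.5.2 and Section~2.4]{BGT} says that
\begin{equation}
u_n,u_n'\to0^+,\quad u_n'/u_n\to\theta\in[0,\infty]\quad\Longrightarrow\quad r(u_n')/r(u_n)\to\theta^\rho, \label{eq:uct}
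\end{equation}
except when $\rho=\infty$ and $\theta=1$. Applying this to the limit points of $u(xt)/u(t)$ gives, for measurable $u(t)\to0^+$,
\begin{equation}
r(u(t))\in\RV^\infty_{-1}\quad\Longrightarrow\quad u(t)\in\RV^\infty_{-1/\rho}. \label{eq:inv}
\end{equation}

\subsection{Different scaling orders}

For $\bw$ in the unit simplex, non-empty $C\subseteq D$ and $\delta\in(0,1]$, the regular variation assumptions of \citet{WT13} and \citet{SWT20} imply, respectively,
\begin{align}
\pbb(\bX>t\bw)&=e^{-t\lambda(\bw)+o(t)}, \label{eq:lambda}\\
\pbb\Big(\min_{i\in C}X_i>t+p,\ \max_{j\notin C}X_j\le\delta t+q\Big)&=e^{-t/\tau_C(\delta)+o(t)},\qquad p,q\in\mathbb{R}. \label{eq:tau}
\end{align}
We use nothing more than these relations. The value $\delta=0$ is omitted because the event with $p=q=0$ is then null for $C\ne D$. The residual tail dependence coefficient satisfies $1/\eta_D=d\lambda(1/d,\ldots,1/d)$.

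\subsection{Conditional extremes}
\label{sec:ce}

The normalizations are determined pairwise, so consider a pair $(X,Y)$ with density $f$. We condition on $X$; the other case is symmetric. Let $\pbb_t$ be the law of $Y$ given $X=t$, with probability density $e^tf(t,\cdot)$. As in NW, there are measurable functions $a$ and $b>0$ such that $a(t)/t\to\alpha\in\mathbb{R}$ and
\begin{equation}
\pbb_t\{Y\le a(t)+zb(t)\}\to K(z),\qquad k_t(z):=b(t)e^tf(t,a(t)+zb(t))\to k(z). \label{eq:ce}
\end{equation}
Here $K$ has no mass at $+\infty$, and its density $k$ is positive and finite on $(0,\infty)$. NW also adopt the regularity conditions of \citet{HR07}. Of these we need only that $b(t+x)/b(t)$ has a positive limit for each $x>0$.

\subsection{Limit sets}

Let $N_n=\{\bX_1/\log n,\ldots,\bX_n/\log n\}$ for independent copies $\bX_i$ of $\bX$. A compact set $G\subset[0,\infty)^d$ is the \emph{limit set} if $N_n\to G$ in probability in the Hausdorff distance. For $s\in(0,1)$ the first $\lfloor n^s\rfloor$ points of $N_n$ then converge onto $sG$, so $sG\subseteq G$. Hence the \emph{gauge function} $g(\bx)=\inf\{c>0:\bx\in cG\}\in[0,\infty]$ is homogeneous of order one and has compact sublevel sets $\{g\le c\}=cG$, $c>0$. In particular it attains its infimum on every non-empty closed set.

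For conditional extremes, NW assume that $g$ is finite and continuous and that
\begin{equation}
-\log f(t\bx_t)/t\to g(\bx)\qquad\text{whenever }\bx_t\to\bx\text{ in }[0,\infty)^2. \label{eq:dens}
\end{equation}
Equivalently, the convergence is locally uniform.

\section{Linking the representations to the limit set}
\label{sec:links}

\subsection{Conditional extremes}

Put $B(t)=a(t)-\alpha t$ and $r(u)=g(1,\alpha+u)-1$. Call a point $u$ \emph{charged} if
\[
\limsup_{t\to\infty}\pbb_t(|Y/t-u|<\epsilon)>0\qquad\text{for every }\epsilon>0.
\]

\begin{prop}
\label{prop:ce}
Assume the conditions of Section~\ref{sec:ce} and convergence~\eqref{eq:dens}.
\begin{enumerate}[(i)]
\item $g(1,\alpha)=1$. More generally, $g(1,u)=1$ at every charged point $u$.
\item Let $B/b$ be eventually bounded below, and let $r\in\RV^0_\rho$ with $\rho=1/(1-\beta)$, $\beta\le1$. Suppose there are a function $v$ and constants $\kappa,M\ge0$ such that, for each $z>0$ and all large $t$,
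\begin{equation}
\Big|-\frac{\log f(t,t(\alpha+u))}{t}-g(1,\alpha+u)-v(t)+\frac{\kappa\log u}{t}\Big|\le\frac Mt,\qquad 0<u\le\frac{B(t)+zb(t)}{t}. \label{eq:V}
\end{equation}
Then $b\in\RV^\infty_\beta$. Moreover $\beta<1$, and
\begin{equation}
\lim_{t\to\infty}t\,r(b(t)/t)=\lim_{z\to\infty}\frac{-\log k(z)}{z^\rho}\in(0,\infty). \label{eq:exact}
\end{equation}
\item $\alpha$ is the largest charged point. Hence $\alpha$ is the largest solution of $g(1,u)=1$ if and only if that solution is charged.
\end{enumerate}
\end{prop}

The hypotheses of NW imply those of~(ii). They take $B/b$ to be slowly varying, hence positive, or to tend to zero. They also assume $-\log f(t\bx_t)/t=g(\bx_t)+v(t)$ along convergent paths $\bx_t$. This gives the inequality in~\eqref{eq:V}, with $\kappa=0$ and some $M$, for all large $t$ and all small $u>0$. Otherwise one could pass a path through points $(t_n,u_n)\to(\infty,0)$ at which the error exceeds $n/t_n$. The same reasoning allows an extra path-dependent term of order $1/t$. The range of $u$ in~\eqref{eq:V} is eventually small, because $b(t)=o(t)$, as shown below.

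The picture behind the proof is that of Laplace's method. Given $X=t$, the density of $Y/t$ is roughly $e^{-t\{g(1,u)-1\}}$, so its mass lies where $G$ touches the line $x=1$. To the right of $\alpha$, the density falls by a constant factor over a distance $u$ for which $t\,r(u)$ is of order one, and $b(t)/t$ has to match this distance.

\begin{proof}
Let $s_t=b(t)/t$, and let $\pi_t(u)=te^tf(t,tu)$ be the density of $Y/t$ under $\pbb_t$. We first check that $s_t\to0$. Since $Y$ is exponential,
\[
e^{-t}=e^t\,\pbb(Y>2t)\ge\int_0^\infty\!\!\int_0^\infty e^{-x}k_{t+x}(z)\,\bm{1}\{a(t+x)+zb(t+x)>2t\}\,\mathrm{d}z\,\mathrm{d}x.
\]
Suppose $s_t$ stayed away from zero along some sequence. Along it, for each $x$ and all sufficiently large $z$, the integrand would tend to $e^{-x}k(z)>0$. This contradicts Fatou's lemma.

\smallskip
(i) and (iii). For any $z,\epsilon>0$, both $a(t)/t$ and $\{a(t)+zb(t)\}/t$ are eventually within $\epsilon$ of $\alpha$. Therefore
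\[
\liminf\pbb_t(|Y/t-\alpha|<\epsilon)\ge K(z)-K(0)>0,\qquad \limsup\pbb_t(Y/t\ge\alpha+\epsilon)\le1-K(z).
\]
Letting $z\to\infty$ shows that $\alpha$ is the largest charged point. By~\eqref{eq:dens}, $t^{-1}\log\pi_t\to1-g(1,\cdot)$ locally uniformly on $[0,\infty)$. If $g(1,u)<1$, then $\pi_t\to\infty$ uniformly near $u$, which is impossible for probability densities. If $g(1,u)>1$, then $\pi_t\to0$ uniformly near $u$, so $u$ is not charged.

\smallskip
(ii) Adding a constant multiple of $b$ to $a$ only shifts $k$, so we may assume $c_t:=B(t)/b(t)\ge0$. Put $u_t(z)=(c_t+z)s_t$, so that $u_t(z)\to0^+$ and $k_t(z)=s_t\pi_t(\alpha+u_t(z))$. Subtracting~\eqref{eq:V} at two points $u,u'$ of its range gives
\begin{equation}
\Big|\log\frac{\pi_t(\alpha+u')}{\pi_t(\alpha+u)}+t\{r(u')-r(u)\}-\kappa\log\frac{u'}{u}\Big|\le2M. \label{eq:ratio}
\end{equation}
We use this twice with $u=u_t(1)$, looking first to the left and then to the right.

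Take $u'=\theta u$ with $0<\theta<1$. Since $\pi_t$ has mass one,
\[
\frac{1}{(c_t+1)k_t(1)}=\frac{1}{u\,\pi_t(\alpha+u)}\ge\int_0^1\frac{\pi_t(\alpha+\theta u)}{\pi_t(\alpha+u)}\,\mathrm{d}\theta\ge e^{-2M}\int_0^1\theta^\kappa e^{t\{r(u)-r(\theta u)\}}\,\mathrm{d}\theta.
\]
For each $\theta$ we eventually have $r(\theta u)<r(u)$, so by Fatou's lemma the last integral has lower limit at least $1/(\kappa+1)$. Thus $c_t$ is eventually bounded.

Now take $u'=u_t(z)$ with $z>1$, and suppose $\rho<\infty$. Consider any sequence $t\to\infty$ along which $c_t\to c$ and $t\,r(s_t)\to T\in[0,\infty]$. By~\eqref{eq:uct}, inequality~\eqref{eq:ratio} becomes
\begin{equation}
\Big|\log\frac{k(z)}{k(1)}+T\{(c+z)^\rho-(c+1)^\rho\}-\kappa\log\frac{c+z}{c+1}\Big|\le2M,\qquad z>1. \label{eq:limit}
\end{equation}
Hence $T<\infty$. Also $T>0$, since otherwise $k\ge e^{-2M}k(1)$ on $(1,\infty)$ and $k$ would not be integrable. Dividing by $z^\rho$ gives $T=\lim_{z\to\infty}-z^{-\rho}\log k(z)$, whatever the sequence. This proves~\eqref{eq:exact}. By~\eqref{eq:inv}, $s_t\in\RV^\infty_{-1/\rho}$, that is, $b\in\RV^\infty_\beta$.

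If $\rho=\infty$, then for $z\ge1$ the quantities $t\,r(u_t(z+1))$ and $t\,r(u_t(z))$ have bounded difference by~\eqref{eq:ratio}, while their ratio tends to infinity by~\eqref{eq:uct}. So $t\,r(u_t(z))\to0$, and~\eqref{eq:ratio} again gives $k\ge e^{-2M}k(1)$ on $(1,\infty)$. This case therefore does not occur.
\end{proof}

\begin{rmk}
The argument of NW for~(iii) tacitly assumes that the largest solution $u$ carries a non-degenerate conditional limit of its own, with location $ut+o(t)$ and scale $o(t)$. Such a point is charged, so Proposition~\ref{prop:ce}(iii) contains what that argument establishes.
\end{rmk}

\begin{rmk}
\label{rmk:path}
If $v$ denotes the remainder along the single path $(1,\alpha+u_t(1))$, then by definition
\[
t\,r(u_t(1))=\log b(t)-tv(t)-\log k_t(1).
\]
Suppose the right-hand side is slowly varying, and $B/b$ is slowly varying or tends to zero. Then~\eqref{eq:inv} gives $b(t)=tu_t(1)/(1+c_t)\in\RV^\infty_\beta$ without~\eqref{eq:V}, including when $\beta=1$. This is the inversion step of NW. Its premise has to be checked separately, since a difference of slowly varying functions need not be slowly varying.
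\end{rmk}

\subsection{Different scaling orders: $\lambda(\bw)$}

The next lemma is not new in substance. \citet{Hon26} attributes to Pritchard (1996) the result that convergence onto a limit set implies a large deviation principle, and \citet{dV16} relates such a principle to residual tail dependence and its extension. \citet{N14} and NW use the same comparison with $1/n$ for particular regions. Proving it once for general sets removes the need for separate arguments about where each region touches $G$.

\begin{lemma}
\label{lem}
Suppose $\bX$ has limit set $G$. Let $U\subseteq A\subseteq F\subseteq[0,\infty)^d$, with $U$ relatively open, $A$ Borel and $F$ closed. If $-t^{-1}\log\pbb(\bX\in tA)\to I$, then $\inf_Fg\le I\le\inf_Ug$.
\end{lemma}

\begin{proof}
Fix $c>0$, and put $t_n=c^{-1}\log n$ and $p_n=\pbb(\bX\in t_nA)$. Then $\pbb(cN_n\cap A=\emptyset)=(1-p_n)^n$. If $c<\inf_Fg$, the compact set $cG$ misses $F$, so this probability tends to one. Hence eventually $p_n<1/n=e^{-ct_n}$, and $I\ge c$. If $c>\inf_Ug$, then $cG$ meets $U$, so the probability tends to zero. Hence eventually $p_n>1/n$, and $I\le c$.
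\end{proof}

NW state their results both through $g$ and through the factor $r_A=\inf\{s>0:sA\cap G=\emptyset\}$. Since $sA$ misses $G$ exactly when $g>1/s$ on $A$, we have $1/r_A=\inf_Ag$.

\begin{prop}
\label{prop:lambda}
Suppose $\bX$ has limit set $G$ and~\eqref{eq:lambda} holds. Let $U=\{\bx\ge\bm0:x_j>\omega_j\text{ whenever }\omega_j>0\}$. Then
\[
\lambda(\bw)=1/r_U=\min_{\bx\ge\bw}g(\bx),
\]
and the minimum is attained at a point with $x_j=\omega_j$ for some $j$. In particular, $1/\eta_D=\min\{g(\bx):\min_jx_j=1\}$.
\end{prop}

\begin{proof}
Apply Lemma~\ref{lem} with $A=U$ and $F=\{\bx\ge\bw\}$. The two infima agree because $(1+\epsilon)F\subseteq U$ for all $\epsilon>0$. Dividing $\bx\in F$ by $\min_{j:\omega_j>0}x_j/\omega_j\ge1$ moves it to a point of the stated kind without increasing $g$.
\end{proof}

After rescaling by $\max(\bw)$, these are Propositions~7 and~8 of NW. When $\omega_j=0$, their region omits the face $x_j=0$. This makes no difference for continuous $g$, but in general the face must be kept.

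\subsection{Coefficients $\tau_C(\delta)$}

Let $R=\{\bx\ge\bm0:\min_{i\in C}x_i>1,\ \max_{j\notin C}x_j\le\delta\}$, and define the non-increasing function
\[
m(\delta)=\min\Big\{g(\bx):\min_{i\in C}x_i=1,\ \max_{j\notin C}x_j\le\delta\Big\}.
\]

\begin{prop}
\label{prop:tau}
Suppose $\bX$ has limit set $G$ and~\eqref{eq:tau} holds. Then $1/\tau_C(\delta)$ and $1/r_R$ both lie in $[m(\delta),m(\delta-)]$. Consequently
\[
\tau_C(\delta)=r_R=1/m(\delta)
\]
for every $\delta\in(0,1]$ if $g$ is continuous, and for all but countably many $\delta$ in any case.
\end{prop}

\begin{proof}
Apply Lemma~\ref{lem} with $A=R$, with $F$ its closure, and with $U$ defined as $R$ but with strict inequalities. Dividing by $\min_{i\in C}x_i$ shows that $\inf_Fg=m(\delta)$. If $\delta'<\delta$ and $\bx$ attains $m(\delta')$, then $(1+\epsilon)\bx\in U$ for small $\epsilon>0$, so $\inf_Ug\le m(\delta-)$. The quantity $1/r_R=\inf_Rg$ lies between the same two infima. Finally, $m$ is monotone, and for continuous $g$ we get $m(\delta-)=m(\delta)$ by shrinking slightly those coordinates of a minimizer that are outside $C$.
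\end{proof}

This covers Propositions~9--11 of NW. Their Proposition~12, which justifies the estimator of \citet{SWT20}, needs no limit set at all.

\begin{prop}
If~\eqref{eq:tau} holds, then
\[
\pbb\Big(\min_{i\in C}X_i>t,\ \max_{j\notin C}X_j<\delta\min_{i\in C}X_i\Big)=e^{-t/\tau_C(\delta)+o(t)}.
\]
\end{prop}

\begin{proof}
Let $P_q(t)$ be the probability in~\eqref{eq:tau} with $p=0$. The probability in question is at least $P_0(t)$. Splitting according to $t+n<\min_{i\in C}X_i\le t+n+1$ shows that it is at most $\sum_{n\ge0}P_\delta(t+n)$. By~\eqref{eq:tau} and summation of a geometric series, both bounds are $e^{-t/\tau_C(\delta)+o(t)}$.
\end{proof}

\section{Examples}
\label{sec:ex}

Section~\ref{sec:std} checks the hypotheses on the remainder for standard copulas. The other examples show why the qualifications in Section~\ref{sec:links} are needed.

\subsection{Gaussian and inverted extreme value copulas}
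\label{sec:std}

For the Gaussian copula with correlation $\varrho\in(0,1)$, Mills' ratio gives
\[
-\log f(t,ts)=tg(1,s)+\frac{\varrho(s^{1/2}+s^{-1/2})-2\varrho^2}{2(1-\varrho^2)}\log t+O(1),
\]
locally uniformly in $s>0$. With $a(t)=\varrho^2t$ and $b(t)=t^{1/2}$, condition~\eqref{eq:V} therefore holds with $\kappa=0$ and $tv(t)=\frac12\log t$.

An inverted extreme value copula has $f=(l_1l_2-l_{12})e^{-l}$ and $g=l$, where $l$ is the stable tail dependence function and subscripts denote partial derivatives. In the logistic case, $l=(x^{1/\theta}+y^{1/\theta})^\theta$, this gives~\eqref{eq:V} with $\alpha=0$, $v=0$ and $\kappa=1/\theta-1$.

In the H\"usler--Reiss case, $\alpha=0$, $\beta=1$ and $B/b=(\log t)^{1/2}$ \citep{PT16}. Here $\pbb_t(Y>y)=l_1(t,y)e^{t-l(t,y)}$, and $l_1(t,y)\to1$ as $y/t\to0$. So $t\,r(u_t(1))\to-\log\{1-K(1)\}\in(0,\infty)$, and Remark~\ref{rmk:path} applies.

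\subsection{Solutions that are not charged}
\label{sec:uncharged}

Let $h\ge0$ be symmetric on $[0,\infty)^2$, with $\phi(x):=e^{-x}-\int_0^\infty h(x,y)\,\mathrm{d}y>0$. Then
\begin{equation}
f(x,y)=h(x,y)+\phi(x)\phi(y)/c,\qquad c=\int_0^\infty\phi(x)\,\mathrm{d}x, \label{eq:fill}
\end{equation}
is a symmetric density with standard exponential margins.

Take any continuous symmetric gauge function with $\max(x,y)\le g(x,y)\le x+y$, and let $h=\frac12(1+x+y)^{-2}e^{-g}$. Then
\[
1-\frac{1}{2(1+x)}\le e^x\phi(x)\le1,
\]
so~\eqref{eq:dens} holds with this $g$. Also $e^tf(t,z)\to\phi(z)/c$ for $z\ge0$. By Scheff\'e's lemma, \eqref{eq:ce} holds with $a=0$ and $b=1$, whichever $g$ was chosen.

For $g=\max(x,y)$, every $u\in[0,1]$ solves $g(1,u)=1$, yet $\alpha=0$. This contradicts Proposition~5(iii) of NW.

For $g=(x^2+y^2)^{1/2}$ we have $r(u)\sim u^2/2$, so $\beta=1/2$. Along $(1,1/t)$, the path used in the proof of NW, the remainder satisfies $tv(t)\to\log\{c/\phi(1)\}\ge\log(e/2)>0$, so $v\in\RV^\infty_{-1}$. Yet $b=1$. Their hypothesis on $v$ is therefore not sufficient if imposed on that path alone.

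\subsection{A remainder that depends on the path}

Nor is it sufficient to require $v\in\RV^\infty_{-1}$ separately along every path tending to $(1,\alpha)$. Put
\[
\epsilon(x)=\frac1{\log x},\qquad b(x)=\frac{x^{1/2}}{(2+\sin\log x)\log x},
\]
and fix a large $x_0$. For $0\le y\le x$ and $x\ge x_0$, define
\[
\tilde g(x,y)=x+\frac{(y-x/2)^2}{x},\qquad p(x,y)=\frac{1-3\epsilon(x)}{2b(x)}e^{-|y-x/2|/b(x)}+\frac{\epsilon(x)}{(\pi x)^{1/2}}\in(0,1].
\]
Let $h=pe^{-\tilde g}$ there. Extend $\tilde g$ by symmetry and homogeneity, and extend $h$ by symmetry and by zero on $[0,x_0)^2$.

Write $\bar x=\max(x,x_0)$. The range $y\le x$ contributes at most $e^{-x}\{1-2\epsilon(\bar x)\}$ to $\int h(x,y)\,\mathrm{d}y$. For $y>x$ we have $\tilde g(x,y)\ge x+y/4$, so this range contributes at most $4e^{-x-\bar x/4}\le e^{-x}\epsilon(\bar x)$. Hence $\epsilon(\bar x)\le e^x\phi(x)\le1$, and~\eqref{eq:fill} defines a density.

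Uniformly in $y\le x$, we have $-\log p(x,y)=\frac12\log x+O(\log\log x)$. So~\eqref{eq:dens} holds with $g=\min(\tilde g,x+y)$, and $v(t)\sim(\log t)/(2t)$ along every path tending to $(1,1/2)$. Direct substitution gives~\eqref{eq:ce} with $a(t)=t/2$, the function $b$ above, and $k(z)=e^{-|z|}/2$. Here $B=0$ and $r(u)=u^2$ for small $u$, but $b$ is not regularly varying.

\subsection{A discontinuous gauge function}

Let $\psi$ be either of the functions $\psi_\pm(x)=x/2\pm\frac14\log(1+x)$, so that $1/4\le\psi'\le3/4$. With $E,E'$ independent standard exponential variables, give weight $1/8$ to each of the laws of $(E,\psi(E))$, $(\psi(E),E)$ and $(E/2,E'/2)$. Their combined marginal density is at most
\[
(e^{-x}+4e^{-4x/3}+2e^{-2x})/8\le7e^{-x}/8.
\]
Place the remaining mass on the diagonal so that the margins are standard exponential.

The limit set of a finite mixture is the union of those of its components. For either sign it consists of the triangle $\{x,y\ge0:x+y\le1/2\}$ and the segments from the origin to $(1,1/2)$, $(1/2,1)$ and $(1,1)$. For $C=\{1\}$ this gives $m(1/2)=1$ and $m(1/2-)=1/r_R=2$. On the other hand, for all $p,q$,
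\[
\pbb(X>t+p,\ Y\le t/2+q)\sim\begin{cases}e^{-2(t+p)}/8,&\psi=\psi_+,\\ e^{-(t+p)}/8,&\psi=\psi_-.\end{cases}
\]
Thus $\tau_1(1/2)$ equals $1/2$ in the first case and $1$ in the second. Both bounds in Proposition~\ref{prop:tau} are attained, and at a jump of $m$ the limit set need not determine $\tau_C(\delta)$.

\section{Discussion}
\label{sec:disc}

The coefficients $\eta_D$, $\lambda(\bw)$ and $\tau_C(\delta)$ are exponential rates of decay, which is the information that the limit set records, and so Lemma~\ref{lem} suffices for them. The conditional model depends on where probability of order one lies given $X=t$. Polynomial factors in the density can move this probability without changing $G$, as Section~\ref{sec:uncharged} shows. Results that treat $\alpha$ and $\beta$ purely as features of $g$ are unaffected by this. Identifying them with the conditional normalizations, however, requires information beyond $g$, of the kind in parts~(ii) and~(iii) of Proposition~\ref{prop:ce}. When~(ii) applies, relation~\eqref{eq:exact} shows that the same index $1/(1-\beta)$ governs both the scale function and the upper tail of the limit density.

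\begin{thebibliography}{99}

\bibitem[Bingham et~al.(1987)]{BGT}
Bingham, N.~H., Goldie, C.~M. and Teugels, J.~L. (1987). \emph{Regular Variation}. Cambridge University Press.

\bibitem[Davis et~al.(1988)]{DMR88}
Davis, R.~A., Mulrow, E. and Resnick, S.~I. (1988). Almost sure limit sets of random samples in $\mathbb{R}^d$. \emph{Advances in Applied Probability}, 20:573--599.

\bibitem[de~Valk(2016)]{dV16}
de Valk, C. (2016). Approximation and estimation of very small probabilities of multivariate extreme events. \emph{Extremes}, 19:687--717.

\bibitem[Heffernan and Resnick(2007)]{HR07}
Heffernan, J.~E. and Resnick, S.~I. (2007). Limit laws for random vectors with an extreme component. \emph{Annals of Applied Probability}, 17:537--571.

\bibitem[Heffernan and Tawn(2004)]{HT04}
Heffernan, J.~E. and Tawn, J.~A. (2004). A conditional approach for multivariate extreme values. \emph{Journal of the Royal Statistical Society, Series B}, 66:497--546.

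\bibitem[Honnappa(2026)]{Hon26}
Honnappa, H. (2026). A large deviations principle for sample clouds. arXiv:2612.36001.

\bibitem[Kinoshita and Resnick(1991)]{KR91}
Kinoshita, K. and Resnick, S.~I. (1991). Convergence of scaled random samples in $\mathbb{R}^d$. \emph{Annals of Probability}, 19:1640--1663.

\bibitem[Ledford and Tawn(1996)]{LT96}
Ledford, A.~W. and Tawn, J.~A. (1996). Statistics for near independence in multivariate extreme values. \emph{Biometrika}, 83:169--187.

\bibitem[Nolde(2014)]{N14}
Nolde, N. (2014). Geometric interpretation of the residual dependence coefficient. \emph{Journal of Multivariate Analysis}, 123:85--95.

\bibitem[Nolde and Wadsworth(2022)]{NW22}
Nolde, N. and Wadsworth, J.~L. (2022). Linking representations for multivariate extremes via a limit set. \emph{Advances in Applied Probability}, 54:688--717. arXiv:2012.00990.

\bibitem[Papastathopoulos and Tawn(2016)]{PT16}
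Papastathopoulos, I. and Tawn, J.~A. (2016). Conditioned limit laws for inverted max-stable processes. \emph{Journal of Multivariate Analysis}, 150:214--228.

\bibitem[Papastathopoulos and Wadsworth(2026)]{PW26}
Papastathopoulos, I. and Wadsworth, J.~L. (2026). Geometric extremal graphical models and coefficients of extremal dependence on block graphs. arXiv:2601.00239.

\bibitem[Simpson et~al.(2020)]{SWT20}
Simpson, E.~S., Wadsworth, J.~L. and Tawn, J.~A. (2020). Determining the dependence structure of multivariate extremes. \emph{Biometrika}, 107:513--532.

\bibitem[Wadsworth and Tawn(2013)]{WT13}
Wadsworth, J.~L. and Tawn, J.~A. (2013). A new representation for multivariate tail probabilities. \emph{Bernoulli}, 19:2689--2714.

\end{thebibliography}

\end{document}
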